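\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Critical temperatures of tachyon gas\\ beyond the sound speed criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe an ideal gas of tachyonic excitations of mass $m$ by the moments of its kinetic equation up to order $N$, and find when none of its linear waves is faster than light. For Fermi, Boltzmann and non-condensed Bose gases at any fixed fugacity, this happens if and only if $T\ge T_N$, where $T_1<T_2<\dots$. For fermions at zero chemical potential the Israel--Stewart theory ($N=2$) requires $T>0.47m$. This is twice the known acoustic bound $0.23m$, and it excludes all states whose pressure exceeds the energy density. At large $N$ we prove that $T_N\sim\theta Nm$, where $0.15<\theta\le0.25$ and $\theta$ depends neither on the statistics nor on the fugacity. At fixed temperature the speed of the fastest wave in the Fermi gas is asymptotic to $4Nm/(j_0^2T)$, where $j_0$ is the first zero of the Bessel function $J_0$.
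\end{abstract}

\section{Introduction}

Tachyons \cite{BDS62,F67} are excitations with the dispersion law
\begin{equation}
\varepsilon_k=\sqrt{k^2-m^2},\qquad k>m  \label{t}
\end{equation}
(we set $c=\hbar=k_B=1$). Each of them moves faster than light, but a collective wave in a gas of tachyons need not do so. The equilibrium thermodynamics of such a gas was developed in \cite{M84,DHR89,KRS07}.

Trojan and Vlasov tested the gas against the condition
\begin{equation}
c_s^2=\frac{dP}{dE}\le1,  \label{s}
\end{equation}
where $P$ is the pressure and $E$ is the energy density. For cold fermions they obtained $k_F\ge\sqrt{3/2}\,m$ \cite{TVa}. For fermionic thermal excitations, whose chemical potential is zero, they found numerically that (\ref{s}) holds above
\begin{equation}
T_c\cong0.23m,  \label{tc}
\end{equation}
and that $P$ reaches $2.36E$ at this point \cite{TVb}. The Boltzmann gas was reported to satisfy (\ref{s}) at all temperatures \cite{Thot}. These conclusions depend on a boundary term in the pressure at $k=m$, whose treatment has been disputed \cite{Tcare,Comment}.

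Condition (\ref{s}) controls only the sound wave of a perfect fluid. A dissipative gas also carries faster waves, which are described by the moment equations of Grad \cite{Grad} and of Israel and Stewart \cite{IS}. If $c_N$ is the largest wave speed in the theory of order $N$, causality means
\begin{equation}
c_N\le1.  \label{c}
\end{equation}
For ordinary particles Boillat and Ruggeri proved that (\ref{c}) always holds and that $c_N\to1$ \cite{BR}; see also the review \cite{Mu}. The characteristic speeds of the untruncated kinetic equation are the particle velocities (see, e.g., \cite{Gav}), so for tachyons one expects (\ref{c}) to fail at some order. This does not tell us at which order it fails, or whether a given order can be causal at all.

Our task is to find the temperatures at which (\ref{c}) holds, for every $N$ and for all three statistics. Theorem~\ref{th1} shows that there is exactly one critical temperature $T_N$ at each order. Theorem~\ref{th2} gives its growth with $N$, and Theorem~\ref{th3} gives the growth of $c_N$. The classical facts on Laguerre polynomials and Bessel functions quoted below can be found in \cite{Sz,W}.

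\section{Tachyon gas near equilibrium}

We work in the rest frame of the medium and use the variables
\begin{equation}
x=\frac{\varepsilon_k}{T},\quad z=\frac{k_3}{T},\quad \beta=\frac mT,\quad
\kappa=\frac kT=\sqrt{x^2+\beta^2},\quad \alpha=\frac\mu T.
\end{equation}
The equilibrium distribution is $f=1/(e^{x-\alpha}+\sigma)$, where $\sigma=1,0,-1$ for Fermi, Boltzmann and Bose statistics. For bosons we require $\alpha<0$. The parameter $\alpha$ is kept fixed when $T$ varies. The gas of Ref.~\cite{TVb} has $\sigma=1$, $\alpha=0$. Put
\begin{equation}
w(x)=-\frac{df}{dx}=e^{-x}u(x),\qquad u(x)=\frac{e^\alpha}{(1+\sigma e^{\alpha-x})^2}.  \label{w}
\end{equation}
The function $u$ is continuous for $x\ge0$, and its infimum $u_-$ and supremum $u_+$ are positive and finite.

A small perturbation obeys the kinetic equation
\begin{equation}
\partial_t\,\delta f+\frac{\mathbf k}{\varepsilon_k}\cdot\nabla\,\delta f=I[\delta f].  \label{kin}
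\end{equation}
The linear collision term $I$ acts on the momenta only and has finite moments. It is otherwise arbitrary, and it need not conserve the number of excitations.

Let $V_N$, $N\ge1$, be the space of real polynomials of degree at most $N$ in $(\varepsilon_k,\mathbf k)$, restricted to the shell (\ref{t}). The theory of order $N$ is obtained by putting $\delta f=w\phi$ with $\phi\in V_N$ and integrating (\ref{kin}) against every element of $V_N$. The orders $N=1,2,3,\dots$ have $5,14,30,\dots$ fields, and $N=2$ is the 14-moment theory of Israel and Stewart.

The result is a symmetric hyperbolic system with constant coefficients. Its front velocity is its largest characteristic speed, which does not depend on $I$. Let $\chi$ be the azimuth of $\mathbf k$. Then $d^3k=T^3x\,d\Pi$, where $d\Pi=dx\,dz\,d\chi$, $x>0$ and $|z|<\kappa$. By isotropy it suffices to consider waves along the third axis. As for ordinary gases \cite{BR}, the largest speed is the maximum of a Rayleigh quotient:
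\begin{equation}
c_N=\max_{\phi\in V_N\setminus\{0\}}\frac{\int z\,\phi^2w\,d\Pi}{\int x\,\phi^2w\,d\Pi}.  \label{ray}
\end{equation}

No definition of the pressure enters (\ref{ray}). However, the energy density and the momentum flux associated with (\ref{kin}) are the functions used in \cite{TVb},
\begin{equation}
E=\frac{\gamma T^4}{2\pi^2}\int_0^\infty\kappa x^2f\,dx,\qquad
P=\frac{\gamma T^4}{6\pi^2}\int_0^\infty\kappa^3f\,dx,  \label{ep}
\end{equation}
where $\gamma$ is the degeneracy. If $\phi$ is restricted to linear combinations of $x$ and $z$, the square of the maximum in (\ref{ray}) is
\begin{equation}
\frac{\int_0^\infty x\kappa^3w\,dx}{3\int_0^\infty x^3\kappa\,w\,dx}=\frac{dP/dT}{dE/dT}.
\end{equation}
At $\alpha=0$ this is the $c_s^2$ of Ref.~\cite{TVb}. Thus (\ref{s}) is the restriction of (\ref{c}) to a two-dimensional subspace of $V_1$.

\section{Critical temperatures}

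\subsection{Longitudinal waves}

By (\ref{ray}), causality means that $\int(x-z)\phi^2w\,d\Pi\ge0$ on $V_N$. Introduce the light-cone variables
\begin{equation}
a=\frac{x-z}2,\qquad b=\frac{x+z}2,\qquad \rho=\frac\beta2,\qquad
q=\rho^2+ab=\frac{k_1^2+k_2^2}{4T^2}.
\end{equation}
The region of integration becomes $D_\rho=\{a+b>0,\ ab>-\rho^2\}$. The elements of $V_N$ that do not depend on $\chi$ form the space $W_N$ of polynomials in $(a,b)$ of total degree at most $N$. On this space we need the sign of
\begin{equation}
Q_\rho(\phi)=\int_{D_\rho}a\,\phi^2w\,da\,db
=\int_0^\infty w\,dx\int_{-\rho e^{-\eta}}^{\rho e^{\eta}}a\,\phi^2\,da,
\qquad\sinh\eta=\frac x{2\rho}.  \label{Q}
\end{equation}
The inner integral is taken at fixed $x=a+b$.

The form $Q_\rho$ is continuous in $\rho$ and positive definite at $\rho=0$. It takes negative values at large $\rho$, because
\begin{equation}
Q_\rho(x+z)=\frac16\int_0^\infty x\kappa\,(2x^2-\beta^2)\,w\,dx.
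\end{equation}
Hence there is a first value $\rho_N\in(0,\infty)$ at which $Q_\rho$ ceases to be positive definite on $W_N$. At $\rho_N$ the form is non-negative and has a null vector.

We must show that positivity is never restored at larger $\rho$. For $0<\lambda<1$ consider the linear map
\begin{equation}
S_\lambda(a,b)=\bigl(\lambda a,\ b+(1-\lambda)a\bigr).  \label{S}
\end{equation}
It leaves $x$ unchanged, and $\phi\circ S_\lambda\in W_N$ whenever $\phi\in W_N$. A change of variable in (\ref{Q}) gives
\begin{equation}
\lambda^2Q_{\rho/\lambda}(\phi\circ S_\lambda)
=\int_0^\infty w\,dx\int_{-\rho e^{-\eta'}}^{\rho e^{\eta'}}a\,\phi^2\,da,
\qquad\sinh\eta'=\frac{\lambda x}{2\rho}.
\end{equation}
Since $\eta'<\eta$, the negative part of the inner interval is longer than in (\ref{Q}), and the positive part is shorter. Therefore
\begin{equation}
\lambda^2Q_{\rho/\lambda}(\phi\circ S_\lambda)<Q_\rho(\phi)\qquad(\phi\ne0).  \label{mon}
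\end{equation}
Applying (\ref{mon}) to a null vector at $\rho_N$, we see that $Q_\rho$ takes negative values on $W_N$ for every $\rho>\rho_N$. The same argument applies to the span of $x$ and $z$, and proves that the acoustic threshold (\ref{tc}) is unique.

Next, let $\phi\in W_N$ be a null vector at $\rho_N$. Then $(1-\delta a)\phi\in W_{N+1}$, and
\begin{equation}
Q_{\rho_N}\bigl((1-\delta a)\phi\bigr)=-2\delta\int_{D_{\rho_N}}a^2\phi^2w\,da\,db+O(\delta^2)
\end{equation}
is negative for small $\delta>0$. Hence $\rho_{N+1}<\rho_N$.

\subsection{Transverse waves}

A general element of $V_N$ is a sum of terms $q^{j/2}\psi\cos j\chi$ and $q^{j/2}\psi\sin j\chi$, where $0\le j\le N$ and $\psi\in W_{N-j}$. Different harmonics decouple after integration over $\chi$. Each contributes a positive multiple of $\int_{D_\rho}aq^j\psi^2w\,da\,db$.

For even $j$ this integral is $Q_\rho(q^{j/2}\psi)$, and $q^{j/2}\psi\in W_N$. For odd $j$ it is the value at $q^{(j-1)/2}\psi\in W_{N-1}$ of the form
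\begin{equation}
\widetilde Q_\rho(\psi)=\int_{D_\rho}a\,q\,\psi^2w\,da\,db.
\end{equation}

We claim that $\widetilde Q_\rho$ is positive definite on $W_{N-1}$ for all $\rho<\rho_N$. This is true at $\rho=0$. Suppose that it first fails at some $\rho\in(0,\rho_N)$. There the form is non-negative, so it has a null vector $\psi\neq0$ which is $\widetilde Q_\rho$-orthogonal to all of $W_{N-1}$. Let $\partial$ be the derivative with respect to $a$ at fixed $x$. We have
\begin{equation}
\partial\left(a^2q\psi^2\right)=2aq\,\psi\,(\psi+a\,\partial\psi)+a^2(b-a)\psi^2.
\end{equation}
Integrate this identity over $D_\rho$ with the weight $w$. The left side gives zero, because $q$ vanishes at both ends of the inner interval in (\ref{Q}). The first term on the right gives zero by orthogonality. So the last term gives zero as well, and
\begin{equation}
\rho^2Q_\rho(\psi)+Q_\rho(a\psi)=\int_{D_\rho}\left[aq-a^2(b-a)\right]\psi^2w\,da\,db=0.
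\end{equation}
This is impossible, since $\psi$ and $a\psi$ lie in $W_N$ and $\rho<\rho_N$. The claim follows, and by continuity $\widetilde Q_{\rho_N}\ge0$.

Setting $T_N=m/(2\rho_N)$, we have proved the following.

\begin{theorem}\label{th1}
For each statistics and each admissible $\alpha=\mu/T$ there are finite temperatures $0<T_1<T_2<\dots$, proportional to $m$, such that $c_N<1$ for $T>T_N$, $c_N=1$ for $T=T_N$, and $c_N>1$ for $T<T_N$.
\end{theorem}

\subsection{Five and fourteen moments}

Any trial function with $Q_\rho<0$ bounds $T_N$ from below. Take $\phi=(z+x_0)R(x)$ with $x_0=\beta/\sqrt2$. Integration over $z$ gives
\begin{equation}
Q_\rho(\phi)=\frac16\int_0^\infty\kappa\,gR^2w\,dx,\qquad
g=(x-x_0)(x^2-x_0x+4x_0^2).  \label{trial}
\end{equation}
The polynomial $g$ has the sign of $x-x_0$. The functions $\kappa-x$ and $(\kappa-\beta)/x^2=1/(\kappa+\beta)$ are decreasing. Comparing them with their values at $x_0$, we obtain for all $x\ge0$
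\begin{align}
\kappa g&\le\left[x+(\sqrt3-1)x_0\right]g,  \label{maj1}\\
\kappa g&\le\beta\left[1+\frac{x^2}{(2+\sqrt6)x_0^2}\right]g.  \label{maj2}
\end{align}

For fermions at $\alpha=0$ the moments $w_n=\int_0^\infty x^nw\,dx$ are $w_0=1/2$, $w_1=\ln2$, and $w_n=n!\,(1-2^{1-n})\zeta(n)$ for $n\ge2$:
\begin{center}
\begin{tabular}{cccccc}
$w_2$&$w_3$&$w_4$&$w_5$&$w_6$&$w_7$\\ \hline
1.644934&5.409256&22.72879&116.6544&709.5968&5002.673
\end{tabular}
\end{center}
Substitution of (\ref{maj2}) in (\ref{trial}) then gives the following values.
\begin{center}
\begin{tabular}{cccccl}
$N$&$x_0$&$R$&$\int gR^2w\,dx$&$\int x^2gR^2w\,dx$&$6Q_\rho/\beta$\\ \hline
1&2.1&$1$&$-4.738$&$79.53$&$<-0.6$\\
2&1.5&$7-x$&$-57.38$&$555.76$&$<-1.8$
\end{tabular}
\end{center}
Hence, for the gas of Ref.~\cite{TVb},
\begin{equation}
T_1>\frac m{2.1\sqrt2}>0.33m,\qquad T_2>\frac{\sqrt2}3\,m>0.47m.  \label{T12}
\end{equation}

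\section{Large number of moments}

\subsection{A sufficient temperature}

Up to boundaries, $D_\rho$ consists of the quadrant $a,b>0$, the region
\begin{equation}
D_\rho^-=\{a=-t,\quad 0<t<\rho,\quad t<b<\rho^2/t\},
\end{equation}
and its mirror image $D_\rho^+$ under $a\leftrightarrow b$. Only $D_\rho^-$ contributes negatively to $Q_\rho$.

Expand $\phi\in W_N$ in orthonormal Laguerre polynomials,
\begin{equation}
\phi=\sum_{i+j\le N}C_{ij}\,\ell_i(a)L_j(b),\qquad
\|\phi\|^2\equiv\int_{a,b>0}a\phi^2e^{-a-b}da\,db=\sum C_{ij}^2,
\end{equation}
where
\begin{equation}
\ell_i(a)=\sqrt{i+1}\sum_n\binom in\frac{(-a)^n}{(n+1)!},\qquad
L_j(b)=\sum_n\binom jn\frac{(-b)^n}{n!}.  \label{ser}
\end{equation}
For $t\ge0$ these series and $(n+1)!\ge2^n$ give $\ell_i(-t)^2\le(i+1)e^{it}$ and $L_j(-t)^2\le e^{2jt}$. We also use the classical bound $L_j(b)^2\le e^b$ for $b\ge0$. The Cauchy--Schwarz inequality yields, for $t,b\ge0$,
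\begin{align}
\phi(-t,b)^2e^{t-b}&\le\binom{N+3}3e^{(N+1)t}\,\|\phi\|^2,  \label{b1}\\
\int_0^\infty a\,\phi(a,-t)^2e^{t-a}da&\le(N+1)\,e^{(2N+1)t}\,\|\phi\|^2.  \label{b2}
\end{align}

Take $\rho=1/(N+2)$. By (\ref{b1}), the contribution of $D_\rho^-$ to $Q_\rho$ has absolute value at most
\begin{equation}
u_+\|\phi\|^2\,\frac{(N+2)^3}6\int_0^\rho(\rho^2-t^2)e^{t/\rho}dt=\frac{u_+}6\|\phi\|^2.
\end{equation}
The quadrant contributes at least $u_-\|\phi\|^2$. Therefore
\begin{equation}
T_N<\frac{N+2}2\,m\qquad\text{for all $N$, provided that }u_+<6u_-.  \label{suff}
\end{equation}
This covers the Boltzmann gas and the Fermi gas at $\alpha\le0$, where $u_+\le4u_-$.

\subsection{The limit $N\to\infty$}

We now magnify the neighborhood of $a=b=0$ by the factor $N$. For $\phi_N\in W_N$ put $F_N(A,B)=N^{-3/2}\phi_N(A/N,B/N)$. Then
\begin{equation}
Q_{r/N}(\phi_N)=\int_{D_r}A\,F_N^2\;w\!\left(\frac{A+B}N\right)dA\,dB.  \label{sc}
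\end{equation}
To describe the limit, define
\begin{equation}
\mathcal J_\nu(y)=\sum_{n\ge0}\frac{(-y)^n}{n!\,(n+\nu)!}=y^{-\nu/2}J_\nu(2\sqrt y).
\end{equation}
Let $\Delta$ be the triangle $s,s'\ge0$, $s+s'\le1$. Let $\mathcal H$ be the space of entire functions
\begin{equation}
F(A,B)=\int_\Delta h(s,s')\,\sqrt s\,\mathcal J_1(sA)\,\mathcal J_0(s'B)\,ds\,ds'  \label{H}
\end{equation}
with real $h\in L^2(\Delta)$. The Hankel transform with kernel $J_\nu(2\sqrt{sA})$ is unitary on $L^2(0,\infty)$, so
\begin{equation}
\int_{A,B>0}AF^2\,dA\,dB=\|h\|^2.  \label{pl}
\end{equation}
Finally, set
\begin{equation}
\mathcal Q_r(F)=\int_{D_r}AF^2\,dA\,dB,\qquad
r_*=\inf\{r:\ \mathcal Q_r(F)<0\text{ for some }F\in\mathcal H\}.  \label{rs}
\end{equation}
The number $r_*$ involves no parameter of the gas. We shall prove that $N\rho_N\to r_*$. The argument follows the usual scheme of variational ($\Gamma$-) convergence.

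Represent $\phi_N$ by the step function $h_N(s,s')=NC_{ij}$, where $i=\lfloor Ns\rfloor$, $j=\lfloor Ns'\rfloor$, and $C_{ij}=0$ for $i+j>N$. It vanishes for $s+s'>1+2/N$, and its $L^2$ norm equals $\|\phi_N\|$. Moreover,
\begin{equation}
F_N(A,B)=\int h_N(s,s')\,N^{-1/2}\ell_i(A/N)\,L_j(B/N)\,ds\,ds'.  \label{FN}
\end{equation}
By (\ref{ser}), the kernel in (\ref{FN}) tends to the kernel in (\ref{H}) uniformly on bounded sets of $(s,s',A,B)$. This is the Mehler--Heine limit.

Suppose that $r$ is fixed and $\|\phi_N\|$ is bounded. By (\ref{b1}), the integrand of (\ref{sc}) is bounded on $D_r^-$ by a constant times $|A|$, and $\int_{D_r^-}|A|\,dA\,dB=2r^3/3$ is finite. On the part of $D_r^+$ where $A>M$ we have $|B|<\min(r,r^2/M)$. By (\ref{b2}), this part contributes $O(1/M)$ uniformly in $N$. These estimates have two consequences.

\medskip
(i) \emph{If $\|\phi_N\|$ is bounded along a sequence $N\to\infty$, then along a subsequence $F_N$ tends pointwise to some $F\in\mathcal H$. The integral over $D_r^-$ in (\ref{sc}) tends to $u(0)\int_{D_r^-}AF^2$, and $u(0)\mathcal Q_r(F)\le\liminf Q_{r/N}(\phi_N)$.}

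Indeed, choose a weakly convergent subsequence of $h_N$. Its limit is supported in $\Delta$, and (\ref{FN}) gives the pointwise convergence. Then apply dominated convergence on $D_r^-$ and Fatou's lemma on the rest of $D_r$.

\medskip
(ii) \emph{For every $F\in\mathcal H$ the integral $\mathcal Q_r(F)$ converges absolutely, and there are $\phi_N\in W_N$, $N=1,2,\dots$, with $Q_{r/N}(\phi_N)\to u(0)\mathcal Q_r(F)$.}

Indeed, let $h_N$ consist of the averages of $h$ over the cells of the grid. Then $h_N\to h$ in $L^2$, and $F_N\to F$ locally uniformly. The estimates above give the convergence of the integrals over $D_r^\pm$. On the quadrant, the non-negative functions $AF_N^2e^{-(A+B)/N}$ tend pointwise to $AF^2$. Their integrals $\|h_N\|^2$ tend to the integral (\ref{pl}), so they converge in $L^1$ by Scheff\'e's lemma. The remaining factor $u((A+B)/N)$ is bounded and tends to $u(0)$.

\medskip
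If $\mathcal Q_r(F)<0$ for some $F\in\mathcal H$, then (ii) gives $N\rho_N<r$ for all large $N$. Hence $\limsup N\rho_N\le r_*$.

Conversely, let $r>\liminf N\rho_N$. For infinitely many $N$ we have $r/N>\rho_N$, so there is $\phi_N\in W_N$ with $\|\phi_N\|=1$ and $Q_{r/N}(\phi_N)<0$. The quadrant contributes at least $u_-$ to (\ref{sc}), so $D_r^-$ contributes at most $-u_-$. By (i) we obtain $F\in\mathcal H$ with $F\ne0$ and $\mathcal Q_r(F)\le0$.

To make this inequality strict, take $0<\lambda<1$. The map $S_\lambda$ sends the quadrant into itself and preserves $a+b$, whence $\|\phi_N\circ S_\lambda\|\le1/\lambda$. So (i) shows that $F\circ S_\lambda\in\mathcal H$. The proof of (\ref{mon}) applies with $w=1$ to the non-zero entire function $F$, and gives $\mathcal Q_{r/\lambda}(F\circ S_\lambda)<0$. Thus $r_*\le r/\lambda$. Letting $\lambda\to1$ and $r\to\liminf N\rho_N$, we conclude that
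\begin{equation}
\lim_{N\to\infty}N\rho_N=r_*.  \label{lim}
\end{equation}

\subsection{The universal constant}

To bound $r_*$ from below, use $\mathcal J_1(-y)^2\le e^y$ and $\mathcal J_0(y)^2\le1/(\pi\sqrt y)$ for $y>0$. The first inequality follows from the series. The second is the classical bound $J_0(t)^2\le2/(\pi t)$. Apply the Cauchy--Schwarz inequality to (\ref{H}) and integrate over $s'$ and $B$:
\begin{equation}
\int_{D_r^-}|A|F^2dA\,dB\le\frac4\pi\|h\|^2\int_0^1s\sqrt{1-s}\,ds\int_0^r\sqrt t\,(r-t)\,e^{st}dt.
\end{equation}
We have $e^y\le1+y+1.1y^2$ on $[0,2]$. So for $r\le2$ the coefficient of $\|h\|^2$ is at most
\begin{equation}
\frac{16\sqrt2}\pi\left(\frac{16}{225}+\frac{128}{3675}+1.1\cdot\frac{512}{19845}\right)<0.97.
\end{equation}
Comparison with (\ref{pl}) gives $r_*\ge2$.

To bound $r_*$ from above, take $F=(B-A+x_0)\,\mathcal J_5(X)$ with $X=A+B$. This is the locally uniform limit of the polynomials
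\begin{equation}
F_N=(B-A+x_0)R_N(X),\qquad R_N(X)=N^{-5}L^{(5)}_{N-1}(X/N).
\end{equation}
The identity $L_{N-1}^{(5)}=\sum_{i<N}L_i^{(4)}$ and orthogonality give
\begin{equation}
\int_0^\infty X^4R_N^2\,e^{-X/N}dX=N^{-5}\sum_{i<N}\frac{(i+4)!}{i!}=O(1).
\end{equation}
This bounds the part of $\|\phi_N\|^2$ coming from $X\ge1$. The part from $X\le1$ is bounded by the locally uniform convergence. Hence $F\in\mathcal H$ by (i).

The Weber--Schafheitlin integral \cite[\S13.41]{W} gives
\begin{equation}
\int_0^\infty X^n\mathcal J_5^2\,dX=\frac{n!\,(8-2n)!}{[(4-n)!]^2\,(9-n)!}
=\frac1{5184},\ \frac1{2016},\ \frac1{420},\ \frac1{60},\ \frac15
\end{equation}
for $n=0,\dots,4$. Formulas (\ref{trial}) and (\ref{maj1}) apply to $\mathcal Q_r$ with $w=1$ and $2r=\sqrt2\,x_0$. For $x_0=4.7$ we have $g=X^3-9.4X^2+110.45X-415.292$, so
\begin{equation}
\int_0^\infty g\,\mathcal J_5^2\,dX<-0.0310,\qquad\int_0^\infty Xg\,\mathcal J_5^2\,dX<0.1004.
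\end{equation}
Since $(\sqrt3-1)x_0>3.44$, we get $6\mathcal Q_r(F)<0.1004-3.44\times0.0310<0$. Therefore $2r_*\le4.7\sqrt2<20/3$. Together with (\ref{lim}), these bounds prove our second result.

\begin{theorem}\label{th2}
For all three statistics and every admissible fixed $\alpha$,
\begin{equation}
\lim_{N\to\infty}\frac{T_N}{Nm}=\theta\equiv\frac1{2r_*},\qquad 0.15<\theta\le0.25,  \label{theta}
\end{equation}
where $r_*$ is the absolute constant (\ref{rs}).
\end{theorem}

\subsection{The fastest wave}

Now fix $\beta>0$ and take $\sigma=1$ or $0$, so that $u$ is non-decreasing. Let $\xi_n$ be the smallest zero of $L_{n+1}$. It is the minimum of $\int_0^\infty xR^2e^{-x}dx/\int_0^\infty R^2e^{-x}dx$ over non-zero polynomials $R$ of degree at most $n$. It satisfies $n\xi_n\to j_0^2/4$, where $j_0=2.4048\dots$ is the first zero of $J_0$ \cite{Sz}.

Any $\phi\in V_N$ is a sum of terms $R(x)\kappa^lY$, where $Y$ runs over orthonormal spherical harmonics of order $l$, and $\deg R\le N$. After the angular integration each term carries the weight $Ue^{-x}$, where $U=u\kappa^{2l+1}$ is increasing. As in Markov's comparison of zeros \cite{Sz},
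\begin{equation}
\int_0^\infty(x-\xi_N)R^2Ue^{-x}dx\ge U(\xi_N)\int_0^\infty(x-\xi_N)R^2e^{-x}dx\ge0.
\end{equation}
Hence $\int x\phi^2w\,d\Pi\ge\xi_N\int\phi^2w\,d\Pi$. Since $z\le x+\beta$, formula (\ref{ray}) gives
\begin{equation}
c_N\le1+\beta/\xi_N.  \label{up}
\end{equation}

For the opposite bound put $R=L_{n+1}(x)/(x-\xi_n)$. By orthogonality, and by the Cauchy--Schwarz inequality with $L_j(0)=1$,
\begin{equation}
\int_0^\infty xR^2e^{-x}dx=\xi_n\int_0^\infty R^2e^{-x}dx\ge\frac{\xi_nR(0)^2}{n+1}=\frac1{(n+1)\xi_n}.  \label{mass}
\end{equation}
We claim that the probability measures proportional to $R^2e^{-x}dx$ and to $xR^2e^{-x}dx$ both concentrate at $x=0$ as $n\to\infty$. The first has the mean $\xi_n\to0$. For the second, the normalization (\ref{mass}) stays away from zero, while for $M>\delta>2\xi_n$
\begin{equation}
\int_\delta^\infty xR^2e^{-x}dx\le4\int_\delta^ML_{n+1}^2e^{-x}\frac{dx}x+\frac4M.
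\end{equation}
The integral on the right tends to zero by Fej\'er's estimate $L_n=O(n^{-1/4})$, which is uniform on $[\delta,M]$. Since $M$ is arbitrary, the claim follows.

Fix an integer $p\ge1$ and a number $0<\tau<1$. Insert $\phi=(z+\beta)^pR(\tau x)$ with $n=N-p$ in (\ref{ray}). Integration over $z$ produces the functions
\begin{equation}
Z_i(x)=\int_{-\kappa}^\kappa z^i(z+\beta)^{2p}dz\quad(i=0,1),\qquad
\frac{Z_1(0)}{Z_0(0)}=\frac{p\,\beta}{p+1}.
\end{equation}
The products $wZ_ie^{\tau x}$ are bounded and continuous. The claim and the first equality in (\ref{mass}) therefore give
\begin{equation}
c_N\ge\frac{\int_0^\infty R(\tau x)^2wZ_1\,dx}{\int_0^\infty xR(\tau x)^2wZ_0\,dx}
=\frac\tau{\xi_{N-p}}\left[\frac{p\,\beta}{p+1}+o(1)\right].
\end{equation}
Divide by $N$ and let $N\to\infty$. Then let $p\to\infty$ and $\tau\to1$. The result matches the upper bound (\ref{up}), which proves the third result.

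\begin{theorem}\label{th3}
For the Fermi and Boltzmann gases at any fixed $T>0$ and $\mu$,
\begin{equation}
\lim_{N\to\infty}\frac{c_N}N=\frac4{j_0^2}\,\frac mT\cong0.69\,\frac mT.  \label{speed}
\end{equation}
\end{theorem}

\section{Discussion}

For fermionic thermal excitations, the acoustic temperature (\ref{tc}) is the lowest member of an infinite sequence $T_c<T_1<T_2<\dots$. By (\ref{T12}), sound is subluminal throughout the range $T_c<T\le0.47m$, while the Israel--Stewart equations carry a superluminal wave. For $m=939$~MeV the threshold moves from about $216$~MeV to more than $442$~MeV. Since $E/T^3$ increases with $T$ and $T_2>2T_c$, the least admissible energy density is more than eight times the value found in \cite{TVb}.

The states with $P>E$ do not pass this test. Both $\kappa$ and $x^2$ increase with $x$, so (\ref{ep}) and Chebyshev's integral inequality give
\begin{equation}
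\frac PE=\frac13+\frac{\beta^2\int_0^\infty\kappa f\,dx}{3\int_0^\infty\kappa x^2f\,dx}
\le\frac13+\frac{w_1}{w_3}\,\beta^2.
\end{equation}
Causality at any order $N\ge2$ requires $\beta^2<9/2$, and hence
\begin{equation}
P<0.91E,
\end{equation}
in place of $P\le2.36E$. At large $N$, Theorem~\ref{th2} confines the causal states to $P/E=1/3+O(N^{-2})$.

Theorem~\ref{th1} gives a critical temperature for the Boltzmann gas too, already at $N=1$. The different conclusion of \cite{Thot} rests on the relation $P=nT$, where $n$ is the number density. The momentum flux (\ref{ep}) equals $nT+\gamma m^3Te^\alpha/(6\pi^2)$, and it is this flux that enters the moment equations.

For the cold Fermi gas, $w$ is concentrated on the Fermi sphere, and $V_N$ reduces to the spherical harmonics of order at most $N$. As in the spherical harmonics method of transport theory, (\ref{ray}) then gives $c_N=y_Nk_F/\varepsilon_F$, where $y_N$ is the largest zero of the Legendre polynomial of degree $N+1$. Causality becomes
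\begin{equation}
k_F\ge\frac m{\sqrt{1-y_N^2}}.
\end{equation}
At $N=1$ this is the bound $\sqrt{3/2}\,m$ of \cite{TVa}. At $N=2$ it is $\sqrt{5/2}\,m\cong1.58m$, which again excludes the range $k_F<1.529m$ where $P>E$ \cite{TVa}.

Our results concern linear waves and the standard polynomial closure of (\ref{kin}). By (\ref{ray}), the condition $T\ge T_N$ remains necessary for a projection onto any larger space of trial functions. The constant $\theta$ is fixed by the variational problem (\ref{rs}), but we have not found it in closed form.

In summary, every finite order of the moment theory of a tachyon gas is causal above one sharp temperature, although all the particles are superluminal. This temperature grows as $\theta Nm$, so no temperature is sufficient for all orders. A hot gas has a causal description up to the order $N\sim T/(\theta m)$ and at no higher order.

\end{document}
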